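\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\GL{{\rm GL}}
\def\Ind{{\rm Ind}}

\begin{document}

\title[On the distribution of Hecke eigenvalues]{On the Distribution of Hecke Eigenvalues and a Finite Criterion for the Sato--Tate Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sato--Tate conjecture for a cuspidal automorphic representation $\pi$ for GL(n) prescribes the orders at $s=1$ of infinitely many Langlands $L$-functions. We prove that if $\pi$ is tempered and these $L$-functions are meromorphic and non-zero at $s=1$, then it suffices to verify a finite list of the orders, depending only on $n$. The same holds with any compact Lie group in place of ${\rm U}(n)$. We deduce that functoriality for $\pi$ implies the Sato--Tate conjecture for $\pi$, and so rules out lacunarity, for almost all level one Maass forms for GL(n), with a power saving. The main tool is an unconditional rigidity theorem for measures with integer moments.
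\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 2$, a number field $F$, and a unitary cuspidal automorphic representation $\pi$ for $\GL_n(\A_F)$ with central character $\omega$. Let $T$ consist of the archimedean places and the places where $\pi$ ramifies. For $v\notin T$ we write $A_v(\pi)$ for the Langlands class in $\GL_n(\C)$ and $a_v(\pi)$ for its trace.

Serre proved that the trace of Frobenius in an $n$-dimensional $\ell$-adic representation vanishes on a set of density at most $1-1/n^2$, and on a set of density zero when the monodromy group is connected. He asked in Section 6 of~\cite{Se81} for automorphic analogues, and related the problem to the group $H(\pi)$ that Langlands conjecturally attaches to $\pi$. Walji~\cite{Wa14} obtained the bound $1-1/n^2$ for $n=2$ and for essentially self-dual $\pi$ when $n=3$, and showed that in general it follows from the Ramanujan conjecture.

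For a typical $\pi$ much more should be true. The classes $A_v(\pi)$ should be equidistributed according to the Haar measure of
\begin{align*}
K_\pi=\{g\in {\rm U}(n)\mid \det g\in\overline{\omega(\A_F^\times)}\},
\end{align*}
so that the density in Serre's problem is zero. We call this the \textit{Sato--Tate law} for $\pi$. Densities and equidistribution are in the Dirichlet sense unless we say otherwise.

We say that $\pi$ \textit{has all lifts} if, for every algebraic representation $R$ of $\GL_n(\C)$, there is an isobaric sum $R(\pi)$ of unitary cuspidal representations whose parameter is the image under $R$ of that of $\pi$, at the archimedean places and at all $v\notin T$. This is what functoriality predicts, and Langlands~\cite{La70} observed that it implies the Ramanujan conjecture for $\pi$. The Sato--Tate law requires in addition that none of the infinitely many $R(\pi)$, with $R$ irreducible of dimension greater than one, contain the trivial representation. One normally appeals to the existence of $H(\pi)$ at this point.

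\begin{question}\label{q}
Suppose that $\pi$ has all lifts. Can the Sato--Tate law for $\pi$ be deduced from finitely many conditions, and do these hold for most $\pi$?
\end{question}

We will show that the first answer is yes, and that so is the second for Maass forms of level one. For $n\geq3$, let $\mathcal F(t)$ be the set of cuspidal automorphic representations for ${\rm PGL}_n(\A_\Q)$ that are spherical at every place and whose spectral parameter $\lambda_\pi$ is purely imaginary of norm less than $t$. Then $|\mathcal F(t)|\asymp t^d$ for large $t$, where $d=n(n+1)/2-1$~\cite{MT21}.

\begin{theorem}\label{thma}
There exists $\delta=\delta(n)>0$ such that all but $O(t^{d-\delta})$ of the $\pi\in\mathcal F(t)$ have the following property. If $\pi$ has all lifts, then
\begin{enumerate}
\item the classes $A_p(\pi)$ are equidistributed in ${\rm SU}(n)$, in natural density;
\item $R(\pi)$ is cuspidal for every irreducible $R$;
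\item the set $\{p\mid |a_p(\pi)|=\gamma\}$ has density zero for every $\gamma\geq 0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis concerns the single representation $\pi$. Nothing is assumed about other members of the family, about products of the cuspidal summands of the lifts, or about $H(\pi)$. It is nevertheless a strong hypothesis. We prove no new case of functoriality, and this paper does not give an unconditional answer to Serre's question.
\end{remark}

Theorem~\ref{thma} rests on a criterion that makes no reference to automorphy. Let $K$ be a compact Lie group, not necessarily connected, and let $(A_v)_{v\notin T}$ be conjugacy classes in $K$. For a finite-dimensional representation $R$ of $K$, with character $\chi_R$, put
\begin{align*}
L^T(s,R)=\prod_{v\notin T}\det\left(1-R(A_v)Nv^{-s}\right)^{-1}\qquad({\rm Re}(s)>1).
\end{align*}

\begin{theorem}\label{thmb}
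There is an effectively computable finite set $\mathcal R(K)$ of non-trivial irreducible representations of $K$, all trivial on the centre of $K^0$, with the following property. Assume that
\begin{enumerate}
\item[(a)] every $L^T(s,R)$ continues meromorphically to $s=1$ and has no zero there;
\item[(b)] $L^T(s,R)$ has no pole at $s=1$ when $R\in\mathcal R(K)$.
\end{enumerate}
Then $L^T(s,R)$ has no pole at $s=1$ for any irreducible $R$ that is non-trivial on $[K^0,K^0]$. In particular, if $K^0$ is semisimple, the $A_v$ are equidistributed in $K$.
\end{theorem}

This applies to a tempered automorphic representation of any reductive group, with $K$ a maximal compact subgroup of the $L$-group in its finite Galois form. It applies equally to Frobenius classes in the Sato--Tate group of a motive. For GL(n) it gives:

\begin{corollary}\label{cor}
Let $\pi$ be a unitary cuspidal automorphic representation for $\GL_n(\A_F)$ that has all lifts. Assume that for each $R\in\mathcal R({\rm U}(n))$ the lift $R(\pi)$ is cuspidal, or just that it has no trivial summand. Then $\pi$ satisfies the Sato--Tate law, $R(\pi)$ is cuspidal for every irreducible $R$, and $\{v\mid |a_v(\pi)|=\gamma\}$ has density zero for every $\gamma\geq0$.
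\end{corollary}

\begin{remark}
The closest earlier result is for $n=2$. Ramakrishnan~\cite{Ra09} proved that if all symmetric powers of $\pi$ are automorphic and the sixth is cuspidal, then all are cuspidal. For larger $n$, Walji~\cite{Wa22} and Tsang~\cite{Ts26} bound the number of cuspidal summands of ${\rm Sym}^k\pi$, under automorphy assumptions that include certain Rankin--Selberg products, and assuming the cuspidality of some lower powers. In a different direction, Deligne~\cite[\S2.1]{De80} and K.~Murty~\cite{Mu82} derive non-vanishing from the absence of poles for all non-trivial $R$.
\end{remark}

The proof exploits the fact that the order of a meromorphic function is an integer. Call a conjugation-invariant probability measure $\mu$ on $K$ \textit{integral} if
\begin{align*}
m(R):=\int\chi_R\,d\mu\in\Z\quad\text{for every }R.
\end{align*}
Suppose that $K$ is connected, with maximal torus $\T$, roots $\Phi$ and Weyl group $W$, and put $D=\prod_{\alpha\in\Phi}(1-e^\alpha)$. Conjugation-invariant measures on $K$ correspond to $W$-invariant measures on $\T$, and Haar measure corresponds to $|W|^{-1}D\,dt$. For a coset $C$ of a closed subgroup of $\T$, let $m_C$ be the uniform probability measure on $C$.

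\begin{theorem}\label{thmc}
Let $K$ be connected. There is an effectively computable finite set $\mathcal R_0(K)$ of non-trivial irreducible representations such that every integral measure with $m(R)=0$ for all $R\in\mathcal R_0(K)$ corresponds to
\begin{align*}
|W|^{-1}D\,m_C
\end{align*}
for a $W$-stable coset $C$ of a closed subgroup of $\T$. If $K$ is simple, the measure is therefore Haar measure or is supported on finitely many classes.
\end{theorem}

\begin{remark}
Larsen~\cite{Lar} and Yu~\cite{Yu} proved rigidity theorems of this kind among measures that come from compact groups. Integral measures need not come from groups, even when every $m(R)$ is non-negative (see Section~\ref{sex}), and the point of Theorem~\ref{thmc} is that no group is required.
\end{remark}

The idea of examining distant translates of an integer-valued Fourier transform comes from the work of Helson~\cite{He53} and Cohen~\cite{Co60} on idempotent measures. We combine it with the Mahler measure, in the spirit of Kronecker's theorem in several variables~\cite{Bo81}. The passage to families uses Linnik's large sieve argument, as adapted to automorphic forms by Duke--Kowalski~\cite{DK00}.\\

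We prove Theorem~\ref{thmc} in Section~\ref{s2}, and deduce Theorem~\ref{thmb} and Corollary~\ref{cor} in Section~\ref{s3}. Section~\ref{s4} shows that a fixed Langlands $L$-function rarely has a pole as $\pi$ varies in $\mathcal F(t)$. Section~\ref{sex} contains examples that explain the hypotheses, and Section~\ref{s6} concludes the proof of Theorem~\ref{thma}.

\section{Proof of Theorem~\ref{thmc}}\label{s2}

Write $w=|W|$. Identify the character lattice $X$ of $\T$ with $\Z^l$ and give it the supremum norm. Integrals over $\T$ are against the Haar probability measure unless another measure is shown. Write $D=\sum_\lambda\widehat D(\lambda)e^\lambda$, and let $h$ be the largest norm of a $\lambda$ with $\widehat D(\lambda)\neq0$. Weyl's denominator formula and Jensen's formula give
\begin{align*}
0\leq D\leq w^2,\qquad \widehat D(0)=w,\qquad \int\log D=0 .
\end{align*}

\begin{lemma}\label{mahler}
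There exists $\epsilon>0$ such that any non-zero $Q\in\Z[X]$ with $|Q|\leq D+\epsilon$ on $\T$ equals $\pm e^\beta D$ for some $\beta\in X$.
\end{lemma}

\begin{proof}
Since $Q$ is non-zero with integer coefficients, Jensen's formula, applied one variable at a time, gives $\int\log|Q|\geq0$. The function $g=|Q|/(D+\epsilon)$ takes values in $[0,1]$, and
\begin{align*}
\int(1-g^2)\leq-2\int\log g\leq 2\int\log(D+\epsilon).
\end{align*}
Hence
\begin{align*}
\int\left||Q|^2-D^2\right|
&\leq\int(D+\epsilon)^2(1-g^2)+\int(2\epsilon D+\epsilon^2)\\
&\leq 2(w^2+\epsilon)^2\int\log(D+\epsilon)+2\epsilon w+\epsilon^2 .
\end{align*}
The last expression does not involve $Q$, and it tends to zero with $\epsilon$ by monotone convergence. Choose $\epsilon$ to make it less than $1$. The Fourier coefficients of $|Q|^2-D^2$ are then integers of absolute value less than $1$, so $Q\overline Q=D^2$.

In the unique factorisation domain $\C[X]$, the irreducible factors of $D$ have the form $1-\zeta e^\lambda$ with $\zeta$ a root of unity. Each is a unit multiple of its complex conjugate as a function on $\T$, and so divides $Q$ and $\overline Q$ equally often. Thus $Q=ze^\beta D$ with $|z|=1$. As $z$ is rational, $z=\pm1$.
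\end{proof}

Let $\mu$ be an integral measure, and let $\nu$ be $w$ times the corresponding $W$-invariant probability measure on $\T$. For $\lambda\in X$ put
\begin{align*}
c(\lambda)=\int e^{-\lambda}\,d\nu=\int\sum_{u\in W}e^{-u\lambda}\,d\mu .
\end{align*}
The sum on the right is a virtual character of $K$, so $c(\lambda)\in\Z$.

For a positive integer $M$, let $F_M\geq0$ be the Fej\'er kernel, whose coefficients are $\widehat F_M(\lambda)=\prod_i\max(0,1-|\lambda_i|/M)$. Put $B=4^lw^4$. With $\epsilon$ as in Lemma~\ref{mahler}, choose an integer $A\geq\max(2,3h)$ such that
\begin{align}\label{choice}
Bl/A\leq\epsilon/2,\qquad \|F_M*D-D\|_\infty\leq\epsilon/2\quad\text{for all }M\geq A,
\end{align}
and set $N=2A^{B+1}$. Define $\mathcal R_0(K)$ to be the set of non-trivial irreducible representations occurring in $\sum_ue^{-u\lambda}$ for some $|\lambda|\leq N$. All of these choices are effective.

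Assume that $m$ vanishes on $\mathcal R_0(K)$. Then $\mu$ and Haar measure agree on these virtual characters, that is,
\begin{align}\label{low}
c(\lambda)=\widehat D(\lambda)\qquad\text{for }|\lambda|\leq N.
\end{align}

\begin{lemma}\label{period}
If $c(\xi)\neq0$, then $|c(\xi+\beta)|=w$ for some $\beta$ with $|\beta|\leq h$.
\end{lemma}

\begin{proof}
For $M\leq N$ consider
\begin{align*}
G_M=F_M*(e^{-\xi}\nu)=\sum_\lambda\widehat F_M(\lambda)\,c(\xi+\lambda)\,e^\lambda .
\end{align*}
Both $F_M$ and $\nu$ are non-negative, so by~(\ref{low}),
\begin{align}\label{dom}
|G_M|\leq F_M*\nu=F_M*D\leq w^2 .
\end{align}
We have $\widehat F_N(\lambda)\geq2^{-l}$ for $|\lambda|\leq N/2$. Parseval's identity for $G_N$ and the integrality of $c$ now give
\begin{align}\label{few}
\sum_{|\lambda|\leq N/2}|c(\xi+\lambda)|\leq\sum_{|\lambda|\leq N/2}c(\xi+\lambda)^2\leq B .
\end{align}
At most $B$ terms here are non-zero. So there is a $j\in\{0,\dots,B\}$ such that $c(\xi+\lambda)=0$ whenever $A^j<|\lambda|\leq A^{j+1}$. Put
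\begin{align*}
Q=\sum_{|\lambda|\leq A^j}c(\xi+\lambda)e^\lambda,\qquad M=A^{j+1}.
\end{align*}
Since $0\leq1-\widehat F_M(\lambda)\leq l|\lambda|/M$, the bound~(\ref{few}) gives $|Q-G_M|\leq Bl/A$. Together with~(\ref{choice}) and~(\ref{dom}), this shows that $|Q|\leq D+\epsilon$.

The constant term of $Q$ is $c(\xi)\neq0$, so Lemma~\ref{mahler} gives $Q=\pm e^\beta D$. Comparing constant terms shows that $|\beta|\leq h$. Comparing coefficients of $e^\beta$ shows that $c(\xi+\beta)=\pm w$.
\end{proof}

Let $\Lambda=\{\xi\in X\mid |c(\xi)|=w\}$. As $\nu$ has mass $w$, these are exactly the $\xi$ for which $e^\xi$ takes a constant value $\theta(\xi)=\pm1$ on the support of $\nu$. Therefore $\Lambda$ is a $W$-stable subgroup of $X$, $\theta$ is a $W$-invariant character of $\Lambda$, and
\begin{align}\label{per}
c(\lambda+\xi)=\theta(\xi)c(\lambda)\qquad(\lambda\in X,\ \xi\in\Lambda).
\end{align}
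A non-zero $\xi\in\Lambda$ has $|\xi|>2h$. Otherwise some multiple of $\xi$ would have norm in $(h,3h]$, where $c$ vanishes by~(\ref{low}).

So each $\lambda\in X$ lies within distance $h$ of at most one $\xi\in\Lambda$. If there is such a $\xi$, then $c(\lambda)=\theta(\xi)\widehat D(\lambda-\xi)$ by~(\ref{low}) and~(\ref{per}). If there is none, then $c(\lambda)=0$ by Lemma~\ref{period}. In both cases
\begin{align*}
c(\lambda)=\sum_{\xi\in\Lambda}\theta(\xi)\widehat D(\lambda-\xi).
\end{align*}
These are the Fourier coefficients of $D\,m_C$, where
\begin{align*}
C=\{t\in\T\mid e^\xi(t)=\theta(\xi)\text{ for all }\xi\in\Lambda\}.
\end{align*}
Hence $\nu=D\,m_C$. If $K$ is simple, then $W$ acts irreducibly on $X\otimes\Q$, so $\Lambda$ is zero or has finite index. Accordingly $C=\T$ or $C$ is finite. This proves Theorem~\ref{thmc}.

\section{Proof of Theorem~\ref{thmb} and Corollary~\ref{cor}}\label{s3}

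\subsection{Non-negative moments}
We first show that a sign condition removes every coset other than $\T$.

\begin{lemma}\label{pos}
Let $K$ be connected and semisimple, and let $\mu$ be an integral measure with $m(R)\geq0$ for all $R$ and $m(R)=0$ for $R\in\mathcal R_0(K)$. Then $\mu$ is Haar measure.
\end{lemma}

\begin{proof}
Take a faithful representation $V$ and put $\phi=2\dim V+\chi_V+\overline{\chi_V}$. This is a character of $K$, it is non-negative, and it attains its maximum only at the identity. Decomposing $\phi^k$ into irreducible characters and using $m\geq0$, we get
\begin{align*}
\int\phi^k\,d\mu\geq\int_K\phi(g)^k\,dg .
\end{align*}
Taking $k$th roots and letting $k\to\infty$ shows that the identity is in the support of $\mu$.

In the notation of Section~\ref{s2}, it follows that $C$ is a subgroup and that $D$ does not vanish identically on $C^0$. No root is then trivial on $C^0$, and as $C^0$ is connected, $\Lambda$ contains no non-zero multiple of a root. For $\xi\in\Lambda$ and $\alpha\in\Phi$ we have $\langle\xi,\alpha^\vee\rangle\alpha=\xi-s_\alpha\xi\in\Lambda$. Thus $\xi$ is orthogonal to every coroot, and $\xi=0$ by semisimplicity. So $C=\T$.
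\end{proof}

\subsection{Arbitrary compact groups}
Let $K$ be any compact Lie group, and let $J$ be the quotient of $K^0$ by its centre, a connected semisimple group. Write $\Ind$ for induction from $K^0$ to $K$. We define $\mathcal R(K)$ to be the set of non-trivial irreducible constituents of $\Ind\,\rho$, for $\rho\in\mathcal R_0(J)\cup\{1\}$.

Assume (a) and (b) of Theorem~\ref{thmb}, and let $m(R)\geq0$ be the order of the pole of $L^T(s,R)$ at $s=1$. As $s\to1^+$,
\begin{align*}
\sum_{v\notin T}\frac{\chi_R(A_v)}{Nv^s}=\log L^T(s,R)+O(1)=m(R)\log\left(\frac1{s-1}\right)+O(1).
\end{align*}
By the Peter--Weyl theorem, the $A_v$ are equidistributed according to a conjugation-invariant probability measure $\mu$ with $\int\chi_R\,d\mu=m(R)$. In particular $\mu$ is integral.

Let $\mu_0$ be $[K:K^0]$ times the restriction of $\mu$ to $K^0$. The formula for an induced character gives
\begin{align*}
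\int\chi_\rho\,d\mu_0=m(\Ind\,\rho)
\end{align*}
for every representation $\rho$ of $K^0$. By (b), this equals $1$ for $\rho=1$ and $0$ for $\rho\in\mathcal R_0(J)$. So $\mu_0$ is a probability measure, and its image in $J$ is Haar measure by Lemma~\ref{pos}.

Let $\rho$ be an irreducible representation of $K^0$. The function $|\chi_\rho|^2$ factors through $J$, so $\int|\chi_\rho|^2d\mu_0=1$. If the non-negative integer $\int\chi_\rho\,d\mu_0$ is not zero, then equality holds in the Cauchy--Schwarz inequality and $\chi_\rho=1$ almost everywhere for $\mu_0$. Then $|\chi_\rho|^2=1$ on all of $J$, and $\dim\rho=1$.

Finally, let $R$ be irreducible and non-trivial on $[K^0,K^0]$. Its restriction to $K^0$ contains an irreducible $\rho$ of dimension greater than one, and $R$ occurs in $\Ind\,\rho$. Therefore
\begin{align*}
0\leq m(R)\leq m(\Ind\,\rho)=0.
\end{align*}
If $K^0$ is semisimple, the remaining non-trivial irreducible representations factor through $K/K^0$ and so lie in $\mathcal R(K)$. In that case $\mu$ is Haar measure. This proves Theorem~\ref{thmb}.

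\subsection{Cuspidal representations for GL(n)}\label{gln}
Suppose that $\pi$ has all lifts. The Satake parameters of a unitary cuspidal representation are at most $Nv^{1/2}$ in absolute value~\cite{JS81}. Following Langlands, we apply this to all the ${\rm Sym}^k\pi$ and their duals, and find that $A_v(\pi)$ is conjugate into ${\rm U}(n)$ for every $v\notin T$.

For a unitary cuspidal $\sigma$, the function $L^T(s,\sigma)$ is meromorphic and has no zero on ${\rm Re}(s)=1$~\cite{JS76}. It has a pole at $s=1$ only when $\sigma$ is the trivial character, and the pole is then simple. So condition (a) holds for $K={\rm U}(n)$, and $m(R)$ is the number of trivial summands of $R(\pi)$. The members of $\mathcal R({\rm U}(n))$ have dimension greater than one, so either form of the hypothesis of Corollary~\ref{cor} gives (b).

By Theorem~\ref{thmb}, $m(R)=0$ for every irreducible $R$ of dimension greater than one. Also $m(\det^j)$ is $1$ or $0$ according as $\omega^j$ is trivial or not. These are the moments of the Haar measure of $K_\pi$, which proves the Sato--Tate law.

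For irreducible $R$ we now have $m(R\otimes R^\vee)=1$. By Rankin--Selberg theory~\cite{JS81,Sh81}, this number is the sum of the squares of the multiplicities of the cuspidal summands of $R(\pi)$. Hence $R(\pi)$ is cuspidal. Lastly, $|{\rm tr}\,g|^2$ is a non-constant real-analytic function on ${\rm PU}(n)$, so its level sets are closed and have measure zero. This completes the proof of Corollary~\ref{cor}.

\section{$L$-functions in a family of Maass forms}\label{s4}

In this section $F=\Q$ and $n\geq 3$. We fix a non-trivial irreducible representation $R$ of ${\rm PGL}_n(\C)$, of dimension $r$. Implied constants may depend on $n$, $R$, and an arbitrarily small $\epsilon>0$.

\begin{proposition}\label{family}
There exists $\delta>0$ such that the number of $\pi\in\mathcal F(t)$ that have all lifts, and for which $R(\pi)$ has a trivial summand, is $O(t^{d-\delta})$.
\end{proposition}

We use two unconditional facts about $\mathcal F(t)$.

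\begin{thm}[Matz--Templier~\cite{MT21}]
There is a constant $b=b(n,R)>0$ such that, for all primes $p$ and $q$,
\begin{align}\label{MT}
\sum_{\pi\in\mathcal F(t)}\chi_R(A_p(\pi))\overline{\chi_R(A_q(\pi))}\ll t^d\left(1_{p=q}+\frac1{pq}\right)+(pq)^bt^{d-1/2}.
\end{align}
\end{thm}

This is their asymptotic formula for traces of Hecke operators, applied to the operator with eigenvalue $\chi_R(A_p(\pi))\chi_{R^\vee}(A_q(\pi))$; the second factor equals $\overline{\chi_R(A_q(\pi))}$ because $\pi_q$ is unitary. The main term is an integral against Plancherel measures. We have bounded it using the fact that the Plancherel measure at $p$ has density $1+O(1/p)$ relative to Haar measure on ${\rm SU}(n)$.

\begin{thm}[{Lapid--M\"uller~\cite[\S4]{LM09}}]
The number of $\pi\in\mathcal F(t)$ with $\lambda_\pi$ in a given ball of radius one is $O(t^{d-n+1+\epsilon})$, uniformly in the ball.
\end{thm}

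They work with principal congruence subgroups, whose cuspidal spectrum contains ours. Covering by $O(t^{n-2})$ balls, we see that for a fixed non-zero weight $\beta$ of $R$ and any $z\in\C$,
\begin{align}\label{slab}
\#\{\pi\in\mathcal F(t)\mid |\beta(\lambda_\pi)-z|\leq1\}\ll t^{d-1+\epsilon}.
\end{align}

Let $\Sigma(t)$ be the set of cuspidal summands of the $R(\pi)$, where $\pi\in\mathcal F(t)$ has all lifts. Then $|\Sigma(t)|\ll t^d$. Each $\sigma\in\Sigma(t)$ has degree at most $r$, is unramified at every prime, and has Satake parameters of absolute value one by Subsection~\ref{gln}. Its archimedean parameter is a sum of characters $|\cdot|^z$, where each $z$ has the form $\beta(\lambda_\pi)$ for a weight $\beta$ of $R$. We call these $z$ the \textit{exponents} of $\sigma$. They are purely imaginary and $O(t)$.

\begin{lemma}\label{stark}
If all the exponents of $\sigma\in\Sigma(t)$ are zero, then $\sigma$ is the trivial character.
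\end{lemma}

\begin{proof}
This is Stark's argument for discriminants~\cite{St74}. If $\sigma$ has degree $f$, then
\begin{align*}
\Xi(s)=s(s-1)\Gamma_\R(s)^{f^2}L(s,\sigma\times\widetilde\sigma)
\end{align*}
is entire of order one, satisfies the functional equation, and has its zeros in the strip $0\leq{\rm Re}(s)\leq1$. Its Hadamard product gives $\Xi'/\Xi(2)\geq0$. The Dirichlet series $\log L(s,\sigma\times\widetilde\sigma)$ has non-negative coefficients, so $L'/L(2)\leq0$. Since $\Gamma_\R'/\Gamma_\R(2)<-1/2$, we obtain $0\leq 3/2-f^2/2$, and $f=1$. An everywhere unramified Hecke character over $\Q$ with exponent zero is trivial.
\end{proof}

Put $\eta=1/(4b+4)$ and $x=t^\eta$, and let $P$ be the number of primes up to $x$. We say that $\sigma\in\Sigma(t)$ is \textit{biased} if
\begin{align*}
\Big|\sum_{p\leq x}a_p(\sigma)\Big|\geq\frac{P}{2r},
\end{align*}
and that $\sigma$ and $\sigma'$ are \textit{close} if $\sigma'\simeq\sigma\otimes|\det|^{i\tau}$ for some $\tau\in[-1,1]$.

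\begin{lemma}\label{sieve}
If $\sigma_1,\dots,\sigma_I\in\Sigma(t)$ are biased and no two are close, then $I\ll t^{2\epsilon}$.
\end{lemma}

\begin{proof}
Fix an integer $k$ with $\eta k\geq4(d+r^2)$, and put $Y=x^k$. For squarefree $\ell$ write $a_\ell(\sigma)=\prod_{p\mid\ell}a_p(\sigma)$. Consider the square-summable sequences $u_i=(a_\ell(\sigma_i)e^{-\ell/2Y})_\ell$, indexed by squarefree $\ell$. Mellin inversion gives
\begin{align*}
\langle u_i,u_j\rangle=\frac1{2\pi \sqrt{-1}}\int_{{\rm Re}(s)=2}L(s,\sigma_i\times\widetilde\sigma_j)E_{ij}(s)\Gamma(s)Y^s\,ds,
\end{align*}
where $E_{ij}$ is an Euler product whose factors are polynomials in $p^{-s}$ of the form $1+O(p^{-2{\rm Re}(s)})$. It is holomorphic and uniformly bounded for ${\rm Re}(s)\geq3/4$.

The Rankin--Selberg $L$-function here has degree at most $r^2$, conductor one, local roots of absolute value one, and gamma shifts of size $O(t)$. By the convexity bound~\cite[Chapter 5]{IK04}, it is $O((t+|s|)^{r^2})$ on ${\rm Re}(s)=3/4$. It has a pole to the right of this line only if $\sigma_j\simeq\sigma_i\otimes|\det|^{z}$ with $z$ purely imaginary. The pole is then simple, at $s=1+z$, and convexity bounds the residue by $O(t^\epsilon)$. For fixed $i$ the values of $z$ that occur are more than $1$ apart, so the sum of $|\Gamma(1+z)|$ over them is bounded. Moving the contour, we get
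\begin{align}\label{gram}
\sum_j|\langle u_i,u_j\rangle|\ll Yt^\epsilon+IY^{3/4}t^{r^2}\ll Yt^\epsilon,
\end{align}
because $I\ll t^d$.

Let $u$ be the sequence equal to $e^{\ell/2Y}$ when $\ell$ is a product of $k$ distinct primes up to $x$, and to zero otherwise. Then $\|u\|^2\ll P^k$. Since $|a_p(\sigma_i)|\leq r$,
\begin{align*}
k!\,\langle u_i,u\rangle=\Big(\sum_{p\leq x}a_p(\sigma_i)\Big)^k+O(P^{k-1}),
\end{align*}
so $|\langle u_i,u\rangle|\gg P^k$ for large $t$. The norm of the Gram matrix of the $u_i$ is at most its largest absolute row sum. Hence, by~(\ref{gram}),
\begin{align*}
IP^{2k}\ll\sum_i|\langle u_i,u\rangle|^2\ll Yt^\epsilon\|u\|^2\ll x^kt^\epsilon P^k,
\end{align*}
and $I\ll t^\epsilon(\log x)^k\ll t^{2\epsilon}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
Let $S(\pi)=\sum_{p\leq x}\chi_R(A_p(\pi))$. Summing~(\ref{MT}) over $p,q\leq x$ gives
\begin{align*}
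\sum_{\pi\in\mathcal F(t)}|S(\pi)|^2\ll t^dP+x^{2b+2}t^{d-1/2}\ll t^dP.
\end{align*}
So $|S(\pi)|\leq P/2$ for all but $O(t^d/P)$ of the $\pi\in\mathcal F(t)$.

Suppose that $|S(\pi)|\leq P/2$, that $\pi$ has all lifts, and that $R(\pi)$ has a trivial summand. The trivial summands contribute at least $P$ to $S(\pi)$, so some non-trivial summand $\sigma$ is biased. By Lemma~\ref{stark}, $\sigma$ has a non-zero exponent, which must be $\beta(\lambda_\pi)$ for a non-zero weight $\beta$ of $R$.

Fix a maximal collection $\sigma_1,\dots,\sigma_I$ as in Lemma~\ref{sieve}. Then $\sigma$ is close to some $\sigma_i$, so $\beta(\lambda_\pi)$ is within $1$ of an exponent of $\sigma_i$. There are at most $r^2I$ choices for the weight and the exponent. By~(\ref{slab}), the number of such $\pi$ is $O(t^{d-1+3\epsilon})$. The proposition follows, with $\delta=\eta/2$.
\end{proof}

\section{Question~\ref{q} and examples}\label{sex}

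We first observe that meromorphic continuation to $s=1$ imposes no condition on the limiting measure beyond integrality. Given an integral $\mu$, choose classes $A_p$ independently at random with law $\mu$. By Kolmogorov's theorem on series of independent random variables, almost surely $\sum_p(\chi_R(A_p)-m(R))p^{-s}$ converges for ${\rm Re}(s)>1/2$ and every $R$. Then $L(s,R)\zeta(s)^{-m(R)}$ is holomorphic and non-zero in that half-plane.

Next, condition (a) of Theorem~\ref{thmb} does not produce a group. On ${\rm SU}(2)$ the measure $({\rm tr}\,g)^2dg$ is integral with every $m(R)\geq0$. It has $m({\rm Sym}^2)=1$ and $m({\rm Sym}^4)=0$. No subgroup has these dimensions of invariants, since the square of an invariant quadratic form is an invariant quartic form.

Finally, the non-vanishing in (a) cannot be omitted. Let $K$ be connected and simple, and let $C_k=\{t\in\T\mid t^k=1\}$ with $k>h$. For the measure corresponding to $w^{-1}D\,m_{C_k}$,
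\begin{align*}
m(R)=\sum_{\xi\in kX}\frac1w\int\chi_R\,e^\xi D .
\end{align*}
Only finitely many $W$-orbits of $\xi$ contribute, and each contributes the multiplicity of the trivial representation in a virtual character. So this is an integral probability measure. On any given finite set of $R$ it agrees with Haar measure once $k$ is large, although it is finitely supported. Measures of this shape are familiar from the Verlinde formula and as spectral measures of fusion graphs~\cite{BB07,EP10}.

\begin{remark}
For ${\rm SU}(2)$ and $k=12$, the trace equals $0$ with probability $1/3$, each of $\pm1$ with probability $1/4$, and each of $\pm\sqrt3$ with probability $1/12$. Here $m({\rm Sym}^j)=0$ for $1\leq j\leq9$, while $m({\rm Sym}^{10})=-1$. Walji~\cite{Wa14} bounds the density of vanishing Hecke eigenvalues by $1/3$ for representations for GL(2) that are not of solvable polyhedral type. This example shows that the first nine moments alone cannot give a smaller bound.
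\end{remark}

\section{Proof of Theorem~\ref{thma}}\label{s6}

The set $\mathcal R({\rm U}(n))$ is finite, depends only on $n$, and consists of non-trivial irreducible representations of ${\rm PGL}_n(\C)$. Apply Proposition~\ref{family} to each of its members and let $\delta$ be the smallest of the resulting exponents. After discarding $O(t^{d-\delta})$ elements of $\mathcal F(t)$, every remaining $\pi$ that has all lifts satisfies the hypothesis of Corollary~\ref{cor}. Its central character is trivial, so $K_\pi={\rm SU}(n)$, and the corollary gives (2).

Every non-trivial irreducible representation of ${\rm SU}(n)$ is the restriction of an irreducible $R$ of dimension greater than one. Since $R(\pi)$ is cuspidal, $L^T(s,R)$ is holomorphic and non-zero on ${\rm Re}(s)\geq1$~\cite{JS76}. Serre's criterion~\cite[Appendix to Chapter I]{Se68} then gives equidistribution in natural density, which is (1). Statement (3) follows because the level sets of $|{\rm tr}\,g|$ are closed and of measure zero.\qed

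\end{document}
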